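\documentclass[12pt, a4paper, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sc}{\mathcal{S}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\NHol}{NHol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Large multiple holomorphs via affine maps]
{Large multiple holomorphs of finite $p$-groups via affine maps}
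\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Write $T(G)$ for the multiple holomorph of a group $G$ modulo its holomorph. For every odd prime $p$ and every $n\geq 4$, Caranti and Tsang determined $T(G)$ for certain groups $G$ of class two and order $p^{n+\binom{n}{2}}$, and found that it contains $\GL_n(\F_p)\times\GL_{\binom{n}{2}-n}(\F_p)$. We give a short and self-contained proof of their theorem, including the construction of $G$. The holomorph of $G$ turns out to be a group of affine maps of an abelian group $L$, and its normalizer can be written down directly. The two general linear groups come from the automorphisms of $L$.
\end{abstract}

\maketitle

\section{Introduction}

For a group $G$, let $S(G)$ be the symmetric group on its underlying set, and let $\rho(G)\leq S(G)$ be the group of right multiplications. The \emph{holomorph} and the \emph{multiple holomorph} of $G$ are the successive normalizers
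\[ \Hol(G)=N_{S(G)}(\rho(G)),\qquad \NHol(G)=N_{S(G)}(\Hol(G)), \]
and the object of interest is the quotient
\[ T(G)=\NHol(G)/\Hol(G). \]
A permutation that fixes the identity normalizes $\rho(G)$ exactly when it is an automorphism, so $\Hol(G)=\Aut(G)\rho(G)$.

The study of $T(G)$ goes back to G.~A.~Miller \cite{Miller} and W.~H.~Mills \cite{Mills}, who treated abelian groups, and it was taken up again by T.~Kohl \cite{Kohl}. For $p$-groups of class two with $p$ odd, A.~Caranti \cite{class_two} introduced a method based on bilinear forms, and used it to find elements of order $p-1$ and large elementary abelian $p$-subgroups in $T(G)$. The same method yields families for which $T(G)$ has order only $p-1$ \cite{small,smallII}. In the opposite direction, A.~Caranti and C.~Tsang \cite[Theorem 1.1]{large} used it to obtain the following result, of which we shall give a new proof.

\begin{theorem}\label{thm:main}
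Let $p$ be an odd prime, let $n\geq 4$, and put $m=\binom{n}{2}$.

Some group $G$ of class two and order $p^{n+m}$ satisfies
\[ T(G)\simeq \F_p^{\,m\binom{n+1}{2}}\rtimes\Bigl(\F_p^{(m-n)\times n}\rtimes\bigl(\GL_n(\F_p)\times\GL_{m-n}(\F_p)\bigr)\Bigr), \]
where $(A,M)\in\GL_n(\F_p)\times\GL_{m-n}(\F_p)$ acts on $Q\in\F_p^{(m-n)\times n}$ by
\[ Q^{(A,M)}=M^{-1}QA. \]
\end{theorem}

By means of permutation matrices, one recovers \cite[Corollary 1.2]{large}:

\begin{corollary}
Let $p$ be an odd prime and let $\Gamma$ be a finite group.

If $n\geq\max(4,|\Gamma|)$, then $\Gamma$ is isomorphic to a subgroup of $T(G)$ for some group $G$ of class two and order $p^{n+\binom{n}{2}}$.
\end{corollary}

The only earlier proof of Theorem \ref{thm:main} known to us is the one in \cite{large}. It parametrizes the normal regular subgroups of $\Hol(G)$ by bilinear forms, decides by means of presentations which of them are isomorphic to $G$, transports the multiplication of $T(G)$ to the forms, and solves a matrix equation. The existence of a suitable $G$ is quoted from \cite{special_groups}.

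We avoid these four steps by building $G$ on an abelian group $L$ and observing that \emph{the permutation group $\Hol(G)$ depends only on $L$}. The commutator term in the multiplication of $G$ is absorbed by the central automorphisms, and what remains is a group of affine maps of $L$. Every permutation that normalizes this group and fixes $0$ is the product of an automorphism of $L$ and a quadratic map, and the theorem can be read off from this. We also construct $G$ from scratch, so no result from the papers above is assumed.

\begin{remark}
Several of our ingredients are borrowed. The passage from $L$ to $G$ is R.~Baer's correspondence \cite{Baer}, which also appears in \cite{class_two,smallII}. The quadratic maps $\theta_\Delta$ of Section \ref{sec:structure} are those of \cite[Section 3]{large}, and the normal elementary abelian subgroup in Theorem \ref{thm:main} was found in \cite[Theorem 5.5]{class_two}. Controlling $\Aut(G)$ through the $p$th power map is an idea of G.~Daues and H.~Heineken \cite{DH75}. The example in Section \ref{sec:special}, and the outline of its verification, follow \cite[Section 3]{special_groups}. Our change there is to use a unipotent Jordan block instead of the companion matrix of a primitive polynomial, which shortens the argument. What we believe to be new is the affine description of $\Hol(G)$ and the direct computation of its normalizer.
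\end{remark}

\begin{notation}
We fix an odd prime $p$ and an integer $n\geq4$, and we write:
\begin{itemize}
\item $m=\binom{n}{2}$;
\item $L=(\Z/p^2\Z)^n\oplus(\Z/p\Z)^{m-n}$;
\item $W=\{x\in L: px=0\}$, an $\F_p$-space of dimension $m$ containing $pL$;
\item $V=L/W$, an $\F_p$-space of dimension $n$;
\item $\bar{x}$ for the image in $V$ of $x\in L$;
\item $\widehat{\alpha}$ for the automorphism of $\Lambda^2V$ induced by $\alpha\in\GL(V)$.
\end{itemize}
Maps written as exponents are composed from left to right, matrices act on row vectors, and $[x,y]=x^{-1}y^{-1}xy$.
\end{notation}

In Section \ref{sec:affine}, we shall attach a group $G$ to a linear map $\pi:V\rightarrow\Lambda^2V$, and describe $\Hol(G)$ when $\pi$ is what we call rigid. In Section \ref{sec:structure}, we shall compute the normalizer of this holomorph. In Section \ref{sec:special}, we shall exhibit a rigid $\pi$ and deduce Theorem \ref{thm:main}.

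\section{Holomorph via affine maps}\label{sec:affine}

Consider the following two sets of maps from $L$ to itself:
\begin{align*}
C&=\{x\mapsto x+f(\bar{x}) : f\in\Hom(V,W)\},\\
H&=\{x\mapsto x+f(\bar{x})+a : f\in\Hom(V,W),\ a\in L\}.
\end{align*}
Composing elements of $C$ amounts to adding the corresponding $f$, so $C$ is a subgroup of $\Aut(L)$. Thus $H$ is the semidirect product of the group of translations of $L$ by $C$. It is transitive on $L$, and its stabilizer of $0$ is $C$. We shall realize $H$ as a holomorph.

\begin{definition}
A linear map $\pi:V\rightarrow\Lambda^2V$ is \emph{rigid} if it is injective and the only $\alpha\in\GL(V)$ with $\alpha\pi=\pi\widehat{\alpha}$ is the identity.
\end{definition}

Let $\pi$ be rigid. Both $\pi:V\rightarrow\Lambda^2V$ and the map $V\rightarrow W$ given by $\bar{x}\mapsto px$ are linear injections into spaces of dimension $m$. We may therefore identify $\Lambda^2V$ with $W$ by a linear isomorphism in such a way that
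\begin{equation}\label{eq:power}
\bar{x}^{\pi}=px\quad\text{for all }x\in L.
\end{equation}
Let $G$ be the set $L$ with the operation
\begin{equation}\label{eq:product}
x\cdot y=x+y+\tfrac12\,\bar{x}\wedge\bar{y}.
\end{equation}
Both bracketings of $x\cdot y\cdot z$ give $x+y+z+\frac12(\bar{x}\wedge\bar{y}+\bar{x}\wedge\bar{z}+\bar{y}\wedge\bar{z})$. Hence $G$ is a group of order $p^{n+m}$, with identity $0$, in which the $k$th power of $x$ is $kx$ for all $k\in\Z$. From \eqref{eq:product} we also get
\[ x\cdot w=w\cdot x=x+w\quad\text{and}\quad [x,y]=\bar{x}\wedge\bar{y} \]
for $x,y\in L$ and $w\in W$. So the derived subgroup $G'=W$ is central, $G$ has class two, and $G/G'=V$.

\begin{proposition}\label{prop:hol}
Let $G$ be the group attached to a rigid map $\pi$.

We have $\Aut(G)=C$ and $\Hol(G)=H$.
\end{proposition}

\begin{proof}
The elements of $C$ are additive and act trivially on $V$ and on $W$, so they preserve \eqref{eq:product}. Conversely, let $\phi\in\Aut(G)$ induce $\alpha$ on $V=G/G'$. Since $\phi$ preserves commutators, it acts on $W$ as $\widehat{\alpha}$. Since it preserves $p$th powers, \eqref{eq:power} gives $\pi\widehat{\alpha}=\alpha\pi$, and so $\alpha=1$. The map $x\mapsto x^{-1}\cdot x^{\phi}$ thus takes values in the central subgroup $W$. It is then a homomorphism, and factors through some $f\in\Hom(V,W)$. This means that $x^\phi=x+f(\bar{x})$, that is, $\phi\in C$.

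It follows that $\Hol(G)=C\rho(G)$ consists of the maps
\[ x\mapsto (x+f(\bar{x}))\cdot a=x+\bigl(f(\bar{x})+\tfrac12\,\bar{x}\wedge\bar{a}\bigr)+a \]
with $f\in\Hom(V,W)$ and $a\in L$. For fixed $a$, the term in parentheses runs through $\Hom(V,W)$ as $f$ does. Hence $\Hol(G)=H$.
\end{proof}

\section{Structure of the normalizer}\label{sec:structure}

In this section we determine $N_{S(L)}(H)/H$, working only with the addition of $L$. We begin with the automorphisms of $L$. They preserve $W$ and $pL$, so they restrict to elements of
\[ P=\{\beta\in\GL(W):(pL)^\beta=pL\}. \]

\begin{proposition}\label{prop:aut}
Restriction to $W$ is a surjective homomorphism $\Aut(L)\rightarrow P$ with kernel $C$.
\end{proposition}

\begin{proof}
Clearly $C$ lies in the kernel. If $\alpha$ lies in the kernel, then the endomorphism $\alpha-1$ vanishes on $W$. It also takes values in $W$, because $p(x^\alpha-x)=(px)^\alpha-px=0$. Thus $\alpha\in C$.

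Let $x_1,\dots,x_m$ be the standard generators of $L$, the first $n$ being those of order $p^2$, so that
\begin{equation}\label{eq:basis}
px_1,\dots,px_n,\ x_{n+1},\dots,x_m
\end{equation}
is a basis of $W$. Given $\beta\in P$, choose $y_i\in L$ with $py_i=(px_i)^\beta$ for $i\leq n$, and put $y_i=x_i^\beta\in W$ for $i>n$. Then $x_i\mapsto y_i$ defines an endomorphism of $L$ that restricts to $\beta$. Its kernel has no element of order $p$, so it is an automorphism.
\end{proof}

Next, let $S$ be the additive group of symmetric bilinear maps $V\times V\rightarrow W$. For $\Delta\in S$ and $x,y\in L$, we abbreviate $\Delta(\bar{x},\bar{y})$ to $\Delta(x,y)$, and we define
\[ \theta_\Delta:L\rightarrow L;\quad x\mapsto x+\tfrac12\Delta(x,x). \]
Then $\theta_0=1$ and $\theta_{\Delta_1}\theta_{\Delta_2}=\theta_{\Delta_1+\Delta_2}$. Moreover $\theta_\Delta$ commutes with the translations by elements of $W$, and
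\begin{equation}\label{eq:defect}
(x+y)^{\theta_\Delta}=x^{\theta_\Delta}+y^{\theta_\Delta}+\Delta(x,y).
\end{equation}
So the $\theta_\Delta$ form a group $\Sc\simeq S$ of permutations with $\Sc\cap\Aut(L)=1$. It is normalized by $\Aut(L)$, since for $\alpha\in\Aut(L)$ we have
\[ \alpha^{-1}\theta_\Delta\alpha=\theta_{\Delta^\alpha},\quad\text{where }\Delta^\alpha(x,y)=\Delta(x^{\alpha^{-1}},y^{\alpha^{-1}})^\alpha. \]

\begin{proposition}\label{prop:normalizer}
The stabilizer of $0$ in $N_{S(L)}(H)$ is $\Sc\rtimes\Aut(L)$.
\end{proposition}

\begin{proof}
Both $\Aut(L)$ and $\Sc$ fix $0$. The group $\Aut(L)$ normalizes the group of translations, and it normalizes $C$ by Proposition \ref{prop:aut}, so it normalizes $H$. So does $\Sc$, because conjugating $x\mapsto x+f(\bar{x})+a$ by $\theta_\Delta$ gives
\[ x\mapsto x+\bigl(f(\bar{x})+\Delta(x,a)\bigr)+\bigl(a+\tfrac12\Delta(a,a)\bigr). \]

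Conversely, let $\theta\in S(L)$ normalize $H$ and fix $0$. Define a symmetric function $\Delta:L\times L\rightarrow L$ by
\[ (x+y)^\theta=x^\theta+y^\theta+\Delta(x^\theta,y^\theta). \]
For fixed $y$, the conjugate by $\theta$ of the translation by $y$ sends $x^\theta$ to $(x+y)^\theta$, so it is the map
\[ z\mapsto z+\Delta(z,y^\theta)+y^\theta. \]
This map lies in $H$ and sends $0$ to $y^\theta$. Hence there is $f\in\Hom(V,W)$, depending on $y$, such that $\Delta(z,y^\theta)=f(\bar{z})$ for all $z$. By symmetry $\Delta$ has the same property in its second argument, and so $\Delta\in S$. Now put $\alpha=\theta\theta_{-\Delta}$. Using $\Delta(x^\theta,y^\theta)\in W$ and then \eqref{eq:defect}, we find
\[ (x+y)^\alpha=(x^\theta+y^\theta)^{\theta_{-\Delta}}+\Delta(x^\theta,y^\theta)=x^\alpha+y^\alpha. \]
Thus $\alpha\in\Aut(L)$, and $\theta=\alpha\theta_\Delta$ lies in $\Sc\rtimes\Aut(L)$.
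\end{proof}

\begin{theorem}\label{thm:T}
Let $G$ be the group attached to a rigid map $\pi$.

We have $T(G)\simeq S\rtimes P$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:hol}, we have $T(G)=N_{S(L)}(H)/H$. As $H$ is transitive, this quotient is isomorphic to the quotient of the respective stabilizers of $0$. Propositions \ref{prop:normalizer} and \ref{prop:aut} then yield
\[ T(G)\simeq(\Sc\rtimes\Aut(L))/C\simeq S\rtimes(\Aut(L)/C)\simeq S\rtimes P.\qedhere \]
\end{proof}

\section{An explicit family of rigid maps}\label{sec:special}

\subsection{The construction}

Choose a basis $v_0,v_1,\dots,v_{n-1}$ of $V$ and put $U=\langle v_1,\dots,v_{n-1}\rangle$. Let $J\in\GL(U)$ be the unipotent map that fixes $v_{n-1}$ and sends $v_i$ to $v_i+v_{i+1}$ for $1\leq i\leq n-2$. Define $\pi:V\rightarrow\Lambda^2V$ by
\[ v_0^\pi=v_0\wedge v_1+v_1\wedge v_2,\qquad u^\pi=v_0\wedge u^J\quad\text{for }u\in U. \]

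\begin{proposition}\label{prop:rigid}
The map $\pi$ is rigid.
\end{proposition}

\begin{proof}
We use the decomposition $\Lambda^2V=(v_0\wedge U)\oplus\Lambda^2U$. We have
\[ U^\pi=v_0\wedge U=v_0\wedge V\quad\text{and}\quad V^\pi=(v_0\wedge U)\oplus\langle v_1\wedge v_2\rangle, \]
so $\pi$ has rank $n$ and is injective.

Let $\alpha\in\GL(V)$ satisfy $\alpha\pi=\pi\widehat{\alpha}$, and write $v_0^\alpha=\lambda v_0+u_0$ with $\lambda\in\F_p$ and $u_0\in U$. Then
\begin{equation}\label{eq:line}
v_0^\alpha\wedge V=U^{\pi\widehat{\alpha}}=U^{\alpha\pi}\leq V^\pi.
\end{equation}
Projecting to $\Lambda^2U$ gives $u_0\wedge U\leq\langle v_1\wedge v_2\rangle$. If $u_0$ were non-zero, then $u_0\wedge U$ would have dimension $n-2\geq2$. Hence $v_0^\alpha=\lambda v_0$ with $\lambda\neq0$. Now \eqref{eq:line} says that $U^\pi=U^{\alpha\pi}$, whence $U^\alpha=U$.

For $u\in U$, the equality $u^{\alpha\pi}=u^{\pi\widehat{\alpha}}$ reads
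\[ v_0\wedge u^{\alpha J}=\lambda v_0\wedge u^{J\alpha}, \]
so $\alpha J\alpha^{-1}=\lambda J$ on $U$. The only eigenvalue of $J$ is $1$. Therefore $\lambda=1$, and $\alpha$ commutes with $J$ on $U$. The equality $v_0^{\alpha\pi}=v_0^{\pi\widehat{\alpha}}$ now reads
\[ v_0\wedge v_1+v_1\wedge v_2=v_0\wedge v_1^\alpha+v_1^\alpha\wedge v_2^\alpha, \]
and its component in $v_0\wedge U$ shows that $\alpha$ fixes $v_1$. Since $J-1$ sends $v_i$ to $v_{i+1}$ for $1\leq i\leq n-2$, it follows that $\alpha$ fixes every $v_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $G$ be the group attached to the map of Proposition \ref{prop:rigid}. It has class two and order $p^{n+m}$, and $T(G)\simeq S\rtimes P$ by Theorem \ref{thm:T}.

An element of $S$ is specified by arbitrary values in $W$ on the $\binom{n+1}{2}$ pairs $(v_i,v_j)$ with $i\leq j$. So $S$ is elementary abelian of order $p^{m\binom{n+1}{2}}$.

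The first $n$ vectors of the basis \eqref{eq:basis} span $pL$. In this basis, therefore,
\[ P=\left\{\begin{bmatrix}A&0\\Q&M\end{bmatrix}: A\in\GL_n(\F_p),\ M\in\GL_{m-n}(\F_p),\ Q\in\F_p^{(m-n)\times n}\right\}. \]
The matrices with $A=I$ and $M=I$ form a normal subgroup isomorphic to $\F_p^{(m-n)\times n}$. The block diagonal matrices form a complement, which acts by
\[ \begin{bmatrix}A&0\\0&M\end{bmatrix}^{-1}\begin{bmatrix}I&0\\Q&I\end{bmatrix}\begin{bmatrix}A&0\\0&M\end{bmatrix}=\begin{bmatrix}I&0\\M^{-1}QA&I\end{bmatrix}. \]
This is the action stated in the theorem. \qed

\end{document}
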